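\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\tX}{\tilde{X}}
\newcommand{\tT}{\tilde{\Theta}}
\newcommand{\dist}{\operatorname{dist}}

\title[Train track coordinates on infinite surfaces]{A short proof of the train track parametrization of measured laminations on infinite surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an infinite Riemann surface whose fundamental group is of the first kind, and let $\Theta$ be a train track built from a geodesic pants decomposition of $X$. \v{S}ari\'c proved that the measured laminations weakly carried by $\Theta$, with the weak* topology, are homeomorphic to the edge weight systems on $\Theta$, with the topology of pointwise convergence. For bounded pants decompositions he also proved that bounded laminations correspond to bounded weights, and the uniform weak* topology to the supremum norm.

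We give a short, self-contained proof of both theorems. One recursion, the north-west corner rule for matrices with given row and column sums, shows that the weights determine exactly one lamination. Two inequalities then give all the boundedness and continuity statements. Cusps need no separate treatment, and arbitrary pants decompositions reduce to bounded ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an \emph{infinite} Riemann surface, meaning that $\pi_1(X)$ is not finitely generated, with its conformal hyperbolic metric. We assume that $X$ coincides with its convex core $\mathcal{C}(X)$. Equivalently, the limit set of $\pi_1(X)$ is the whole ideal boundary $\partial_\infty\tX$ of the universal covering $\tX$. Such a surface has a locally finite decomposition $\{P_n\}$ into geodesic pairs of pants, possibly with cusps (see \cite{BasmajianSaric}), and we fix one.

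Write $G(\tX)$ for the space of unoriented geodesics of $\tX$, and $C_c$ for the continuous functions on $G(\tX)$ with compact support. A \emph{measured lamination} is a $\pi_1(X)$-invariant Radon measure $\mu$ on $G(\tX)$ such that no two geodesics of its support cross. The \emph{weak* topology} is the coarsest one that makes $\mu\mapsto\int\xi\,d\mu$ continuous for all $\xi\in C_c$.

On closed surfaces, weights on train tracks are the classical coordinates for measured laminations (see Thurston \cite{Thurston} and Penner--Harer \cite{PennerHarer}). \v{S}ari\'c \cite{Saric} carried these coordinates over to infinite surfaces by means of \emph{pants train tracks} $\Theta$, which we recall in Section \ref{sec:tracks}. They have since been used in the study of big mapping class groups \cite{AMP}, \cite{AbbottPham}.

A bi-infinite edge path in the lift $\tT$ of $\Theta$ has two distinct limit points in $\partial_\infty\tX$ and is determined by them; we reprove this below. The geodesic joining these points is said to be \emph{weakly carried}. Let $G(\tT)$ be the set of weakly carried geodesics. For a finite edge path $\gamma$, let $G(\gamma)\subset G(\tT)$ consist of those whose edge path contains $\gamma$. Denote by $ML(X,\Theta)$ the space of measured laminations with support in $G(\tT)$. Each $\mu\in ML(X,\Theta)$ gives an edge $e$ the weight
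$$
f_\mu(e)=\mu(G(e)).
$$
Let $\mathcal{W}(\Theta,[0,\infty))$ be the space of \emph{edge weight systems}, that is, of non-negative functions on the edges of $\Theta$ which satisfy the switch relations. We regard them as invariant functions on the edges of $\tT$. The first theorem is the following (see Section \ref{sec:general}).

\begin{theorem}[{\v{S}ari\'c \cite[Theorem 1.3]{Saric}}]\label{thm:A}
Let $\Theta$ be a pants train track on an infinite Riemann surface $X=\mathcal{C}(X)$. Then $\mu\mapsto f_\mu$ is a homeomorphism from $ML(X,\Theta)$, with the weak* topology, onto $\mathcal{W}(\Theta,[0,\infty))$, with the topology of pointwise convergence.
\end{theorem}

The Thurston boundary of the Teichm\"uller space of $X$ involves only bounded laminations (see Bonahon--\v{S}ari\'c \cite{BonahonSaric}). For $\xi\in C_c$ put
$$
\|\mu\|_\xi=\sup_\varphi\Big|\int\xi\circ\varphi\,d\mu\Big|,
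$$
where $\varphi$ ranges over the isometries of $\tX$. A measured lamination is \emph{bounded} if all these seminorms are finite, and they define the \emph{uniform weak* topology}. Let $ML_b(X,\Theta)$ and $\mathcal{W}_b(\Theta,[0,\infty))$ denote the bounded elements of the two spaces above.

The pants decomposition is \emph{bounded} if its cuff lengths lie between two positive constants; cusps are allowed. In this case the pieces of $\Theta$ are drawn with uniformly bounded lengths, as they are in \cite{Saric} (see Remark \ref{rem:drawing}). The second theorem is the following (see Theorem \ref{thm:bounded}).

\begin{theorem}[{\v{S}ari\'c \cite[Theorem 1.4]{Saric}}]\label{thm:B}
Let $\Theta$ be a pants train track built from a bounded pants decomposition of $X=\mathcal{C}(X)$. Then $\mu\in ML(X,\Theta)$ is bounded if and only if $\|f_\mu\|_\infty<\infty$. The map $\mu\mapsto f_\mu$ is a homeomorphism from $ML_b(X,\Theta)$, with the uniform weak* topology, onto $\mathcal{W}_b(\Theta,[0,\infty))$, with the supremum norm.
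\end{theorem}

The only earlier proof we know occupies Sections 4--9 of \cite{Saric}. It builds the lamination from a foliated neighborhood of the track and quotes Bonahon's formula for $\mu(G(\gamma))$. It compares the sets $G(\gamma)$ with boxes of geodesics case by case. Continuity comes from subsequential limits of measures and, for the uniform topology, of translated pants decompositions. Theorem \ref{thm:B} also needs trigonometric estimates for hexagons and pentagons, and further estimates for cusps.

We take only definitions from \cite{Saric}, and we treat the bounded case first. The collar lemma shows that edge paths stay near their geodesics, and that two edge paths which stay close for a long time share an edge (Section \ref{sec:geometry}). Next, the masses of the two-sided extensions of an edge path form a matrix whose row and column sums are the masses of the one-sided extensions. The absence of crossings singles out exactly one such matrix. This gives existence, uniqueness and a Lipschitz estimate at once (Section \ref{sec:weights}). Two inequalities then handle both topologies (Section \ref{sec:topology}). Finally, Theorem \ref{thm:A} does not depend on the metric, so the bounded case implies it in general (Section \ref{sec:general}).

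Several ingredients have earlier sources. The piecewise linear dependence of $\mu(G(\gamma))$ on the weights is due to Bonahon \cite{Bonahon}, and our recursion is an inductive form of it. Lemma \ref{lem:corner} is the north-west corner rule of transportation theory (compare Fr\'echet \cite{Frechet}). Describing a measure by the masses of cylinder sets is standard in symbolic dynamics (see \cite{BHL}). Bestvina and Rasmussen \cite{BestvinaRasmussen} use it for the transverse measures on a fixed lamination of an infinite surface. Proposition \ref{prop:coding} is a uniform version of the coding in \cite[Section 4]{Saric}; for compact surfaces compare Zhu--Bonahon \cite{ZhuBonahon}. The boundary map of Section \ref{sec:general} is constructed as in Cantwell--Conlon \cite{CantwellConlon} and \cite[Theorem 1.2]{Saric}.

\section{Pants train tracks and their edge paths}\label{sec:tracks}

We recall the construction of \cite[Section 4]{Saric} (see also \cite[Section 2.6]{PennerHarer}). Choose a basepoint on each cuff. In each $P_n$ take a maximal family of disjoint, essential, pairwise non-homotopic simple arcs with ends on the cuffs. Merge the ends that arrive at a cuff into one edge, tangent to the cuff at its basepoint. The result is a \emph{standard train track} in $P_n$. A \emph{pants train track} $\Theta$ is the union of one standard track in each $P_n$ and of all the cuffs, subject to (T3) below. Each cuff is a single edge.

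The edges at a vertex are tangent to each other and fall into two non-empty \emph{sides}. The \emph{switch relation} says that the two sides have the same total weight. An \emph{edge path} is a sequence of edges that passes from one side to the other at every vertex. A vertex counts as an edge path with no edges. We use only the following properties of $\Theta$.

\begin{itemize}
\item[(T1)] Every complementary region is a triangle or a punctured monogon.
\item[(T2)] There are finitely many standard tracks up to homeomorphism, and each contains finitely many edge paths.
\item[(T3)] One edge arrives at the basepoint of a cuff from each side of the cuff, and the two arrive in opposite directions along the cuff.
\end{itemize}

In the language of \cite{Saric}, (T3) says that the two edges are both left tangent or both right tangent. By (T2) there is a bound $k$ on the number of edges on one side of a vertex.

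We call a lift of a cuff a \emph{wall}. The walls are disjoint geodesics, and each is a bi-infinite edge path of $\tT$. A \emph{connector} is a lift of an edge path that goes from a cuff to a cuff inside one standard track. By (T2), connectors have boundedly many edges, and every edge of $\tT$ lies in a wall or in a connector.

\begin{lemma}\label{lem:paths}
The following hold in $\tT$.
\begin{itemize}
\item[(i)] Two vertices are joined by at most one edge path. In particular, edge paths are embedded, and the intersection of two edge paths is connected.
\item[(ii)] If a finite edge path meets a wall and has no endpoint on it, then the wall separates its endpoints.
\item[(iii)] An edge path that meets both walls at the ends of a connector contains the connector.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the usual index argument. A shortest counterexample forms a simple closed curve with at most two corners. The disk it bounds is a finite union of complementary triangles, since the lifts of punctured monogons are unbounded. The index of a region is its Euler characteristic minus half its number of corners, with inward corners counted negatively. It is additive, equals $-1/2$ for a triangle, and is non-negative for our disk. This is a contradiction.

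By (i), an edge path meets a wall in a connected set. By (T3), a path that arrives from one side of the wall can leave only to the other side. This proves (ii).

For (iii), compare the connector with the part of the path between the two walls. By (T3) they leave the first wall in the same direction and reach the second wall in the same direction. We can therefore prolong them along the walls until they have the same endpoints, and then (i) applies.
\end{proof}

A non-empty intersection of an edge path with a wall is a \emph{run}; it may be a single vertex. An edge path thus consists of runs on distinct walls, alternating with connectors, of which the first and last may be incomplete. If it meets the walls $\alpha_1,\alpha_2,\dots$ in this order, then $\alpha_i$ separates $\alpha_{i-1}$ from $\alpha_{i+1}$.

\begin{definition}
A pants train track is \emph{bounded} if, for some $M\geq1$, all cuff lengths lie in $[1/M,M]$ and all connectors have length at most $M$.
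\end{definition}

\begin{remark}\label{rem:drawing}
The bound on connectors does not restrict the types of the standard tracks, the basepoints or the directions of tangency. Geodesic pairs of pants with cuff lengths in $[1/M,M]$ and a basepoint on each cuff form a compact family, so the standard tracks can be drawn in all of them with bounded length. \v{S}ari\'c passes to such a drawing in \cite[Lemmas 7.3 and 8.6]{Saric}, and Theorem \ref{thm:B} refers to it. Isotopies that preserve the cuffs change nothing. Some convention of this kind is necessary: performing $n$ Dehn twists about the $n$-th cuff, for all $n$, on both a track and a lamination preserves the weights but in general destroys boundedness.
\end{remark}

\section{Edge paths and geodesics for bounded pants decompositions}\label{sec:geometry}

In Sections \ref{sec:geometry}--\ref{sec:topology} the track $\Theta$ is bounded. Constants depend only on $M$ and on the indicated parameters. All edges have length at most $M$, and we have three elementary facts.

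\begin{itemize}
\item[(B1)] Distinct walls are at distance at least $c>0$.
\item[(B2)] For two distinct walls, the set of points within distance $K$ of both has diameter at most $L(K)$.
\item[(B3)] A ball of radius $R$ meets at most $N(R)$ edges of $\tT$.
\end{itemize}

Fact (B1) is the collar lemma: disjoint simple closed geodesics of length at most $M$ have disjoint embedded collars of a width depending only on $M$ (see \cite[Chapter 4]{Buser}). Fact (B2) follows from (B1) and the formula
$$
\sinh\dist(\alpha(t),\beta)=\sinh\dist(\alpha,\beta)\cosh t,
$$
where $t$ is arc length along $\alpha$ from the common perpendicular of $\alpha$ and $\beta$. For (B3), note that the vertices on walls are at least $\min(c,1/M)$ apart. Every edge lies in a wall edge or connector issuing from such a vertex, and each vertex accounts for boundedly many edges.

We first show that edge paths stay close to geodesics.

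\begin{lemma}\label{lem:close}
There is a constant $D$ with the following property. If $\gamma$ is a finite edge path and $\sigma$ is the geodesic segment joining its endpoints, then $\gamma$ lies within distance $D$ of $\sigma$, and every point of $\sigma$ is within distance $D$ of a vertex of $\gamma$.
\end{lemma}

\begin{proof}
Let $\kappa\subset\gamma$ be a connector from a wall $\alpha$ to a wall $\beta$. By Lemma \ref{lem:paths}(ii), $\sigma$ has a subsegment $\sigma'$ from $\alpha$ to $\beta$. Consider the geodesic quadrilateral spanned by the endpoints of $\sigma'$ and $\kappa$. Each side of a hyperbolic quadrilateral lies within distance $2$ of the union of the other three. So every point of $\sigma'$ is within $M+2$ of $\alpha$ or of $\beta$. As $\sigma'$ is connected, one of its points is within $M+2$ of both walls. So is every point of $\kappa$, and by (B2), $\kappa$ lies within $L(M+2)$ of $\sigma$.

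An incomplete connector of $\gamma$ lies within $M$ of an endpoint of $\sigma$. Hence the endpoints of every run are within $D_0=\max(M,L(M+2))$ of $\sigma$, and by convexity so is the whole run. Finally, the nearest point projection maps the connected set $\gamma$ onto $\sigma$. Thus $D=D_0+M$ has both properties.
\end{proof}

The next lemma says that long edge paths cannot stay close without meeting.

\begin{lemma}\label{lem:share}
For every $K$ there is $n(K)$ with the following property. Let $\gamma,\gamma'$ be finite edge paths whose corresponding endpoints are at distance at most $K$. If $\gamma$ has at least $n(K)$ edges, then $\gamma$ and $\gamma'$ have a common edge.
\end{lemma}

\begin{proof}
We assume that there is no common edge and bound the length of $\gamma$ in terms of $K$. Let $\alpha_1,\dots,\alpha_j$ be the walls met by $\gamma$, in order. By (B1), $\alpha_i$ is at distance at least $(i-1)c$ from the initial point of $\gamma$ and at least $(j-i)c$ from its terminal point. If $j$ were large, two consecutive walls would be farther than $K$ from both endpoints, so each would separate the endpoints of $\gamma'$. By Lemma \ref{lem:paths}(iii), $\gamma'$ would then contain a connector of $\gamma$. Hence $j$ is bounded. The same argument applies to $\gamma'$. So each of the two paths consists of boundedly many \emph{pieces}, each a run or a subpath of a connector.

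It remains to bound the length of a run $\tau$ of $\gamma$. By Lemma \ref{lem:close} and convexity, $\tau$ lies within $K'=K+2D$ of $\gamma'$. The set of points of $\tau$ within $K'$ of one given piece of $\gamma'$ has length at most
\begin{itemize}
\item $M+2K'$, if the piece lies in a connector;
\item $L(K')$, if the piece is a run on another wall, by (B2);
\item $2K'$, if the piece is a run on the same wall, since it shares no edge with $\tau$.
\end{itemize}
Summing over the pieces of $\gamma'$ bounds the length of $\tau$, and so its number of edges.
\end{proof}

For $x\in\tX$, let $\rho_x$ be the Euclidean distance on $\tX\cup\partial_\infty\tX$ in the disk model centered at $x$. For two geodesics, let $\rho_x(g,g')$ be the Hausdorff distance between their pairs of endpoints. This metric induces the topology of $G(\tX)$, and it satisfies $\rho_y\leq e^{\dist(x,y)}\rho_x$.

\begin{proposition}\label{prop:coding}
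Every bi-infinite edge path $p$ has two distinct limit points in $\partial_\infty\tX$. Let $g(p)$ be the geodesic joining them. There are $\delta>0$ and a sequence $\varepsilon_n\to0$ such that the following hold for all bi-infinite edge paths $p,q$.
\begin{itemize}
\item[(a)] The path $p$ lies within $D$ of $g(p)$, and every point of $g(p)$ is within $D$ of a vertex of $p$.
\item[(b)] If $p$ and $q$ share a vertex $x$ and the $n$ edges on each side of it, then $\rho_x(g(p),g(q))\leq\varepsilon_n$.
\item[(c)] If $x$ is a vertex of an edge $e\subset p$ and $\rho_x(g(p),g(q))<\delta$, then $e\subset q$. In particular, $g(p)$ determines $p$.
\item[(d)] If $g(p)$ and $g(q)$ have a common endpoint, then $p\cap q$ is an infinite path.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(v_n)_{n\in\mathbb{Z}}$ be the vertices of $p$, with $v_0=x$. By Lemma \ref{lem:close}, the $n$ distinct edges between $x$ and $v_n$ lie within $\dist(x,v_n)+D$ of $x$. So (B3) forces $\dist(x,v_n)\to\infty$, uniformly in $p$ and $x$. For $m>n$ the radial segment $[x,v_m]$ passes within $D$ of $v_n$. Hence $\rho_x(v_n,v_m)\leq\varepsilon_n/2$ for some sequence $\varepsilon_n\to0$ independent of $p$ and $x$. The same holds for negative indices. This proves that both ends of $p$ converge, and it proves (b).

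The segments $[v_{-m},v_m]$ all pass within $D$ of $x$. So the two limits are distinct and the segments converge to $g(p)$. Now (a) follows from Lemma \ref{lem:close}.

For (c), put $n=n(2D+1)$, and let $\gamma_-$ and $\gamma_+$ be the subpaths of $p$ with $n$ edges that immediately precede and follow $e$. By (a), their endpoints are within $D$ of points of $g(p)$ that lie in the ball of radius $(n+1)M+D$ about $x$. If $\delta$ is small enough in terms of this radius, these points are within $1$ of $g(q)$. The endpoints of $\gamma_\pm$ are then within $2D+1$ of vertices of $q$. By Lemma \ref{lem:share}, $q$ shares an edge with $\gamma_-$ and an edge with $\gamma_+$. Since $p\cap q$ is connected, it contains $e$.

For (d), a whole ray of $g(p)$ lies within $1$ of $g(q)$. The same argument shows that every subpath of $p$ with $n$ edges, far enough toward the common endpoint, shares an edge with $q$.
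\end{proof}

\begin{corollary}\label{cor:cylinders}
Each $G(\gamma)$ is compact, and open in $G(\tT)$. The set $G(\tT)$ is closed in $G(\tX)$, and each compact subset of it is covered by finitely many sets $G(e)$.
\end{corollary}

\begin{proof}
The bi-infinite edge paths through an edge $e$ form a compact space, in which two paths are close if they agree on a long subpath centered at $e$. By (b) and (c), $p\mapsto g(p)$ is a homeomorphism from this space onto $G(e)$. So $G(\gamma)$ is compact and open in $G(e)$ when $e\subset\gamma$, and $G(e)$ is open in $G(\tT)$ by (c). If $\gamma$ is a vertex, then $G(\gamma)$ is a finite union of sets $G(e)$. By (a) and (B3), the weakly carried geodesics that meet a given ball lie in finitely many of the compact sets $G(e)$. This gives the last assertions.
\end{proof}

Let $\gamma$ be an oriented finite edge path, possibly a vertex with a chosen tangent direction. We write $a$ for an edge that can precede $\gamma$ and $b$ for an edge that can follow it. Both families are ordered from left to right, as seen when traveling along $\gamma$.

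\begin{lemma}\label{lem:cross}
Two weakly carried geodesics cross if and only if one lies in $G(a\gamma b')$ and the other in $G(a'\gamma b)$, for some $\gamma$ and some edges $a<a'$ and $b<b'$.
\end{lemma}

\begin{proof}
Let $p,q$ be their edge paths. Together with its limit points, $p$ is a simple arc that cuts the closed disk in two. The set $p\cap q$ is connected. If it is an infinite path, the geodesics have a common endpoint and neither condition holds. Otherwise the four endpoints are distinct by Proposition \ref{prop:coding}(d). They are linked exactly when $p\cap q$ is a finite path $\gamma$, and $q$ arrives at $\gamma$ from one side of $p$ and leaves it to the other side. This is the stated condition.
\end{proof}

\section{Measured laminations with prescribed edge weights}\label{sec:weights}

Call a non-negative matrix $(m_{ij})$ \emph{monotone} if $m_{ij'}\,m_{i'j}=0$ whenever $i<i'$ and $j<j'$.

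\begin{lemma}\label{lem:corner}
Let $(r_i)$ and $(s_j)$ be finite lists of non-negative numbers with the same sum. There is exactly one monotone matrix with row sums $r_i$ and column sums $s_j$. If $R_i=r_1+\dots+r_i$ and $S_j=s_1+\dots+s_j$, its entries are
\begin{equation}\label{eq:corner}
m_{ij}=\operatorname{length}\big([R_{i-1},R_i]\cap[S_{j-1},S_j]\big).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:corner} defines a monotone matrix with the required sums. Conversely, let $(m_{uv})$ be any such matrix and fix $i,j$. One of the blocks $\{u\leq i,\ v>j\}$ and $\{u>i,\ v\leq j\}$ vanishes. Hence $\sum_{u\leq i,\,v\leq j}m_{uv}=\min(R_i,S_j)$, and these sums determine the entries.
\end{proof}

\begin{theorem}\label{thm:bijection}
The map $\mu\mapsto f_\mu$ is a bijection from $ML(X,\Theta)$ onto $\mathcal{W}(\Theta,[0,\infty))$. For each edge path $\gamma$ with $n\geq1$ edges there is a finite set $E_\gamma$ of edges such that
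\begin{equation}\label{eq:lipschitz}
|\mu(G(\gamma))-\nu(G(\gamma))|\leq(2k)^{n-1}\max_{E_\gamma}|f_\mu-f_\nu|
\end{equation}
for all $\mu,\nu\in ML(X,\Theta)$.
\end{theorem}

\begin{proof}
Let $\mu$ be any Radon measure supported in $G(\tT)$, and put $m(\gamma)=\mu(G(\gamma))$. These numbers are finite by Corollary \ref{cor:cylinders}, they determine $\mu$, and they satisfy
\begin{equation}\label{eq:consistent}
\sum_a m(a\gamma)=m(\gamma)=\sum_b m(\gamma b).
\end{equation}
When $\gamma$ is a vertex, this is the switch relation. For each $\gamma$, the matrix $\big(m(a\gamma b)\big)_{a,b}$ has row sums $m(a\gamma)$ and column sums $m(\gamma b)$. The sets $G(a\gamma b)$ are open in $G(\tT)$, so they have positive mass exactly when they meet the support of $\mu$. By Lemma \ref{lem:cross},
\begin{equation}\label{eq:criterion}
\text{the support of $\mu$ has no crossings}\iff\text{all these matrices are monotone.}
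\end{equation}

\smallskip
\noindent\emph{Injectivity and the estimate.} For $\mu\in ML(X,\Theta)$, formula \eqref{eq:corner} expresses the mass of a path with $n+2$ edges through the masses of finitely many paths with $n+1$ edges. If each of the latter changes by at most $t$, then each $R_i$ and $S_j$ changes by at most $kt$, and each entry by at most $2kt$. Induction gives \eqref{eq:lipschitz}, and hence injectivity.

\smallskip
\noindent\emph{Surjectivity.} Given an edge weight system $f$, put $m(e)=f(e)$ for each edge. For a vertex, let $m$ be the total weight on either side. Then \eqref{eq:consistent} holds for paths with no edges. Suppose that $m$ is defined on paths with at most $n+1$ edges and that \eqref{eq:consistent} holds for all $\gamma$ with $n$ edges. For such $\gamma$, define $\big(m(a\gamma b)\big)_{a,b}$ to be the monotone matrix with row sums $m(a\gamma)$ and column sums $m(\gamma b)$. This defines $m$ on paths with $n+2$ edges. The prescribed sums say exactly that \eqref{eq:consistent} holds for paths with $n+1$ edges, so the recursion continues.

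Reversing $\gamma$ exchanges rows with columns and reverses both orders, which preserves monotonicity. By uniqueness in Lemma \ref{lem:corner}, $m$ is therefore independent of orientations. For the same reason it is $\pi_1(X)$-invariant.

By \eqref{eq:consistent} and the Kolmogorov extension theorem, each $G(e)$ carries a unique Borel measure that gives $G(\gamma)$ the mass $m(\gamma)$ for all $\gamma\supset e$. A non-empty intersection $G(e)\cap G(e')$ equals $G(\gamma)$, where $\gamma$ is the shortest edge path containing $e$ and $e'$, and the two measures agree on it. So they glue to an invariant measure $\mu$ on $G(\tT)$. By Corollary \ref{cor:cylinders} it is a Radon measure on $G(\tX)$ with support in $G(\tT)$. By \eqref{eq:criterion} it is a measured lamination, and $f_\mu=f$.
\end{proof}

\section{The weak* and uniform weak* topologies}\label{sec:topology}

Fix a point $o\in\tX$. The first inequality controls weights by integrals.

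\begin{lemma}\label{lem:first}
There are finitely many functions $\xi_1,\dots,\xi_l\in C_c$ and, for each edge $e$ of $\tT$, an isometry $\varphi_e$ of $\tX$ such that
$$
|f_\mu(e)-f_\nu(e)|\leq\sum_{i=1}^l\Big|\int\xi_i\circ\varphi_e\,d(\mu-\nu)\Big|
$$
for all $\mu,\nu\in ML(X,\Theta)$.
\end{lemma}

\begin{proof}
The geodesics passing within $D$ of $o$ form a compact set. Choose $\xi_1,\dots,\xi_l\in C_c$ whose sum is $1$ on this set and whose supports have $\rho_o$-diameter less than $\delta$. Let $\varphi_e$ send a vertex of $e$ to $o$. By Proposition \ref{prop:coding}(a), the functions $\xi_i\circ\varphi_e$ sum to $1$ on $G(e)$. By Proposition \ref{prop:coding}(c), those that do not vanish identically on $G(e)$ vanish on $G(\tT)\setminus G(e)$. On $G(\tT)$ their sum is thus the indicator function of $G(e)$. Integrate it against $\mu-\nu$.
\end{proof}

The second inequality controls integrals by weights.

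\begin{lemma}\label{lem:second}
Let $\xi\in C_c$ and let $\varphi$ be an isometry of $\tX$. There is a finite set $E_0$ of edges with the following property. For each $\varepsilon>0$ there are a finite set $E$ of edges and a constant $C=C(\xi,\varepsilon)$, independent of $\varphi$, such that
$$
\Big|\int\xi\circ\varphi\,d(\mu-\nu)\Big|\leq\varepsilon\max_{E_0}f_\nu+C\max_E|f_\mu-f_\nu|
$$
for all $\mu,\nu\in ML(X,\Theta)$.
\end{lemma}

\begin{proof}
Choose $R$ so that every geodesic in the support of $\xi$ passes within $R$ of $o$, and put $y=\varphi^{-1}(o)$. Let $E_0=\{e_1,\dots,e_j\}$ be the set of edges that come within $R+D$ of $y$. Then $j\leq N:=N(R+D)$. By Proposition \ref{prop:coding}(a), $\xi\circ\varphi$ vanishes on $G(\tT)$ outside $U=G(e_1)\cup\dots\cup G(e_j)$. If $E_0$ is empty there is nothing to prove.

For each $i$, list the unoriented paths $\gamma$ that consist of $e_i$ and $n$ further edges on each side, and that contain none of $e_1,\dots,e_{i-1}$. There are at most $Nk^{2n}$ listed paths in all. By Lemma \ref{lem:close} and (B3), an edge path between two members of $E_0$ has a number of edges bounded in terms of $R$. Once $n$ exceeds this bound, the listed sets $G(\gamma)$ partition $U$.

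By Proposition \ref{prop:coding}(b), each listed $G(\gamma)$ has $\rho_y$-diameter at most $e^{R+D+M}\varepsilon_n$. The function $\xi$ is uniformly continuous for $\rho_o$. So we can fix $n$, independently of $\varphi$, such that $\xi\circ\varphi$ varies by at most $\varepsilon/(2N)$ on each of these sets. Replacing $\xi\circ\varphi$ on each $G(\gamma)$ by one of its values gives
$$
\Big|\int\xi\circ\varphi\,d(\mu-\nu)\Big|\leq\frac{\varepsilon}{2N}\big(\mu(U)+\nu(U)\big)+\|\xi\|_\infty\sum_\gamma|\mu(G(\gamma))-\nu(G(\gamma))|.
$$
For the first term use $\mu(U)+\nu(U)\leq N\max_{E_0}\big(2f_\nu+|f_\mu-f_\nu|\big)$. For the second use \eqref{eq:lipschitz}. The lemma follows, with $E$ the union of $E_0$ and the sets $E_\gamma$.
\end{proof}

\begin{theorem}\label{thm:bounded}
Theorems \ref{thm:A} and \ref{thm:B} hold for every bounded pants train track.
\end{theorem}

\begin{proof}
The map $\mu\mapsto f_\mu$ is a bijection by Theorem \ref{thm:bijection}. By Lemma \ref{lem:first}, each $f_\mu(e)$ is weak* continuous in $\mu$. Conversely, fix $\nu$ and $\xi$ and apply Lemma \ref{lem:second} with $\varphi$ the identity. Since $E_0$ does not depend on $\varepsilon$, the first term on the right is as small as we wish. The second term tends to $0$ as $f_\mu\to f_\nu$ pointwise. This proves Theorem \ref{thm:A} for $\Theta$.

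Taking suprema over $e$ and $\varphi$ in the two lemmas gives
$$
\|f_\mu-f_\nu\|_\infty\leq\sum_{i=1}^l\|\mu-\nu\|_{\xi_i},
\qquad
\|\mu-\nu\|_\xi\leq\varepsilon\|f_\nu\|_\infty+C(\xi,\varepsilon)\|f_\mu-f_\nu\|_\infty .
$$
With $\nu=0$, these show that $\mu$ is bounded if and only if $\|f_\mu\|_\infty<\infty$. With $\nu$ bounded, they show that the bijection and its inverse are continuous at $\nu$ and $f_\nu$. This proves Theorem \ref{thm:B}.
\end{proof}

\section{Surfaces with arbitrary pants decompositions}\label{sec:general}

Now let $\Theta$ be any pants train track on $X=\mathcal{C}(X)$. Lemma \ref{lem:paths} still applies. An infinite edge path of $\tT$ either ends along one wall, and converges to an endpoint of that wall, or crosses infinitely many walls. In the second case the walls leave every compact set, because the pants decomposition is locally finite. The nested half-planes beyond them then shrink to a single point of $\partial_\infty\tX$, and the path converges to this point.

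\begin{proof}[Proof of Theorem \ref{thm:A}]
For each of the finitely many types of standard track, fix one drawing in a geodesic pair of pants with cuffs of length $1$. Replace every $P_n$ by the model of its type, and glue the models in the same pattern, matching the basepoints. We obtain a hyperbolic surface $X_0$ with a bounded pants train track $\Theta_0$. It is complete because the cuffs have collars of a fixed width, and it equals its convex core because it is a union of geodesic pairs of pants. The natural identification of $\Theta$ with $\Theta_0$ extends over the complementary regions to an orientation preserving homeomorphism $h:X\to X_0$.

A lift $\tilde h$ takes walls to walls and edge paths to edge paths. Distinct walls have no common endpoint, since they are axes of elements of a discrete group. The cyclic order of the ends of disjoint, properly embedded lines is preserved by $\tilde h$. So $\tilde h$ induces an order preserving bijection between the two sets of endpoints of walls. Both sets are non-empty and invariant, hence dense, since the groups are of the first kind. The bijection therefore extends to an equivariant homeomorphism $\partial_\infty\tX\to\partial_\infty\tX_0$. We described the limit of an infinite edge path purely in terms of walls, so this homeomorphism sends it to the limit of the image path.

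By Proposition \ref{prop:coding} for $\Theta_0$, a bi-infinite edge path of $\tT$ thus has two distinct limit points and is determined by them. The induced equivariant homeomorphism $G(\tX)\to G(\tX_0)$ preserves crossings, and it sends $G(e)$ onto $G(\tilde h(e))$ for every edge $e$. Pushing measures forward gives a weak* homeomorphism $ML(X,\Theta)\to ML(X_0,\Theta_0)$ that preserves edge weights. The theorem now follows from Theorem \ref{thm:bounded} applied to $\Theta_0$.
\end{proof}

\end{document}
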